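\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tw}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Similar sublattices of $A_4$ and the ideals they generate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baake, Heuer and Moody counted the similar sublattices of the root
lattice $A_4$ by matching the primitive ones with the primitive right
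ideals of the icosian ring $\II$. We give a short proof of their
theorem. The bijection simply sends a sublattice to the right ideal it
generates. This follows from one identity, $Lq\II=\II$, valid for the
standard copy $L$ of $A_4$ in $\II$ and every primitive icosian $q$.
The identity is proved by computing two commutators.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{similar sublattice} (SSL) of a Euclidean lattice $\Gamma$ is a
sublattice that is the image of $\Gamma$ under a non-zero linear
similarity. It is \emph{primitive} if it is not contained in $n\Gamma$
for any integer $n>1$.

Let $\tau=(1+\sqrt5)/2$ and $K=\QQ(\sqrt5)\subset\RR$. Write
$\alpha\mapsto\alpha'$ for the conjugation of $K$ and
$\N(\alpha)=\alpha\alpha'$, so that $\N(k+\ell\tau)=k^2+k\ell-\ell^2$.
The ring $\OO=\ZZ[\tau]$ is a principal ideal domain. The Dedekind zeta
function of $K$ is $\zeta_K(s)=\zeta(s)L(s,\chi)$, where $\chi$ is the
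Legendre symbol modulo $5$.

Let $H=K+K\ii+K\jj+K\kk$, inside Hamilton's quaternions $\RR^4$, and put
$\tr x=x+\bar x$ and $\nr x=x\bar x=|x|^2$. The \emph{twist}
\[
  x=(x_0,x_1,x_2,x_3)\longmapsto \tw x=(x_0',x_1',x_3',x_2')
\]
is an additive involution of $H$ that commutes with $x\mapsto\bar x$. It
satisfies $\tw{xy}=\tw y\,\tw x$, as one checks on $\ii,\jj,\kk$. Put
\[
  w=\tfrac12(\tau',\tau,0,1),\qquad
  \II=\OO+\OO\ii+\OO w+\OO\tw w,\qquad
  L=\{x\in\II:\tw x=x\}.
\]
Since $w+\tw w=\frac12(1,1,1,1)$, this $\II$ is the \emph{icosian ring}
as given in \cite{BHM}. An element of $\II$ is \emph{primitive} if its
coordinates in the basis $1,\ii,w,\tw w$ generate the unit ideal of
$\OO$. A right ideal is \emph{primitive} if it is $p\II$ with $p$
primitive. A product of subsets of $H$ always means the additive group
generated by the products of their elements. Thus $M\II$ is the right
ideal generated by $M\subset\II$.

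\begin{theorem}
The lattices $L$ and $A_4$ are similar, so they have the same number
$f(m)$ of SSLs of index $m^2$, and the same number $f^{\pr}(m)$ of
primitive ones.
\begin{enumerate}
\item[(a)] The map $M\mapsto M\II$ is an index-preserving bijection from
the primitive SSLs of $L$ to the primitive right ideals of\/ $\II$. Its
inverse is $p\II\mapsto pL\tw p$.
\item[(b)] The indices of SSLs are exactly the squares of the non-zero
integers $k^2+k\ell-\ell^2$, $k,\ell\in\ZZ$. Each of them is the index
of a primitive SSL.
\item[(c)] Let $\zeta_\II(s)=\sum_J[\II:J]^{-s}$, summed over the
non-zero right ideals. For $\operatorname{Re}s>1$,
\begin{align*}
 \sum_{m\ge1}\frac{f^{\pr}(m)}{m^{2s}}
   &=\frac{\zeta_\II(s)}{\zeta_K(4s)}
    =\frac{\zeta_K(2s)\,\zeta_K(2s-1)}{\zeta_K(4s)},\\
 \sum_{m\ge1}\frac{f(m)}{m^{2s}}
   &=\zeta(4s)\,\frac{\zeta_\II(s)}{\zeta_K(4s)}
    =\frac{\zeta_K(2s)\,\zeta_K(2s-1)}{L(4s,\chi)}.
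\end{align*}
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Conway, Rains and Sloane \cite{CRS} found the possible indices. Apart
from the description of the bijection as $M\mapsto M\II$, the theorem is
due to Baake, Heuer and Moody \cite[Theorem~1 and Proposition~4]{BHM}.
They use the twist and the embedding of $A_4$ in $\II$ from \cite{CMP}.
The result is used or surveyed in \cite{BGHZ,Heuer,BZ}, and I know of no
proof simpler than the original one. The general link between quaternary
lattices and quaternion orders over a quadratic field is older
\cite{Kitaoka,Ponomarev}. The related problem of counting maximal
sublattices has been treated in general by means of local Hecke series
\cite{BT}. Neither theory is needed here.

The main work in \cite{BHM} is to show, for primitive $p$, that
$pL\tw p$ is primitive and that it determines $p\II$. The first
statement is proved by two chains of inclusions between $\II$, the
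$\OO$-span of $L$ and the order $\OO^4$. Each chain is combined with a
theorem from \cite{BM} on similarities of maximal orders of class number
one. The second statement takes a further argument with units and
contents. The count then quotes the class number of $\II$, its zeta
function, and the surjectivity of the reduced norm on ideals.

\subsection*{What is new}
The new ingredient is the identity $Lq\II=\II$ of Lemma~\ref{key}. It
gives the formula
\[
   (pL\tw p\,)\,\II=p\II\qquad(p\text{ primitive}),
\]
from which both statements above are immediate. To my knowledge this
formula has not been noted before. The resulting proof of (a) consists
of two short lemmas. It does not use the theorem from \cite{BM}, any
auxiliary order, the unit group of $\II$, the maximality of $\II$, or
its class number. It treats no prime separately.

Parts (b) and (c) follow from (a) and the classical facts on right ideals
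that \cite{BHM} quotes. So that nothing is hidden in a citation, the
appendix proves those facts too, using Lemma~\ref{key} once more. No
result of the papers cited above is assumed.

\section{Reading off the basis}

The module $\II$ is indeed a ring, since $\tw w=w\ii+\tau$,
$w^2=\tau'w-1$ and $\ii w+w\ii=\tau'\ii-\tau$. The twist permutes the
basis $1,\ii,w,\tw w$, so it preserves $\II$ and primitivity. The basis
elements have traces in $\OO$. Hence $\tr\II\subset\OO$, so
$\bar\II=\II$, $\bar L=L$ and $\nr\II\subset\II\cap K=\OO$. Every
non-zero element of $H$ is $\alpha p$ with $\alpha\in K^\times$ and $p$
primitive, and it lies in $\II$ exactly when $\alpha\in\OO$.

\subsection*{The lattice $L$}
Comparing coordinates gives
$L=\{a+b\ii+\gamma w+\gamma'\tw w: a,b\in\ZZ,\ \gamma\in\OO\}$. So $L$
has the $\ZZ$-basis
\begin{align*}
 v_1&=1, & v_2&=w+\tw w-1=\tfrac12(-1,1,1,1),\\
 v_3&=-\ii, & v_4&=2\ii-1-\tau w-\tau'\tw w=\tfrac12(0,1,-\tau',-\tau),
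\end{align*}
which is the basis used to define $L$ in \cite{BHM}. The matrix
$(2\langle v_r,v_t\rangle)$ is the Cartan matrix of $A_4$. Thus
$\sqrt2\,L$ is isometric to $A_4$, and $v_1,\dots,v_4$ is a $K$-basis
of $H$.

\subsection*{Elements of trace one}
Let $B$ be the real matrix with rows $1,\ii,w,\tw w$. Then
$\det B=-\frac14$. The $\OO$-valued form
$\tr(x\bar y)=2\langle x,y\rangle$ on $\II$ has Gram matrix
$2BB^{\mathsf T}$, of determinant $1$. If $q$ is primitive, the four
numbers $\tr(q\bar b)$, with $b$ in the basis, therefore generate $\OO$.
Hence, as observed in \cite[Lemma~7]{BGHZ},
\begin{equation}\label{one}
  \text{if $q$ is primitive, then $q\II$ contains an element of trace $1$.}
\end{equation}

\subsection*{Indices}
The map $x\mapsto(x,\tw x)$ embeds $\II$ in $\RR^8$ as a lattice of
covolume $(\tau-\tau')^4(\det B)^2=25/16$. Let $0\ne p\in\II$. The
elements of $pL\tw p$ lie in $\II$ and are fixed by the twist, so
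$pL\tw p$ is an SSL of $L$. Left or right multiplication by a quaternion
$a$ scales volumes in $\RR^4$ by $|a|^4$. Applying this to
$x\mapsto px\tw p$ on $\RR^4$ and to $(x,y)\mapsto(px,y\tw p\,)$ on
$\RR^8$ gives
\begin{equation}\label{index}
  [L:pL\tw p\,]=[\II:p\II]=|p|^4\,|\tw p\,|^4=\N(\nr p)^2 .
\end{equation}

\section{The bijection}

\begin{lemma}\label{key}
If $q\in\II$ is primitive, then $Lq\II=\II$.
\end{lemma}

\begin{proof}
Let $J$ be the right ideal $Lq\II$. By \eqref{one}, choose $z\in q\II$
with $\bar z=1-z$. For $x\in L$ we have
$\tr(\bar xz)=\bar xz+(1-z)x$. Since $1,\bar x\in L$, this gives
\[
   x-\tr(\bar xz)=zx-\bar xz\in J .
\]
So every element of $L$ is a scalar plus an element of $J$. Scalars do
not affect commutators, so $xy-yx\in J$ for all $x,y\in L$. In
particular $J$ contains
\[
   \ii v_2-v_2\ii=\kk-\jj \qquad\text{and}\qquad
   \ii v_4-v_4\ii=\tau\jj-\tau'\kk .
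\]
Multiplying each on the right by its conjugate, we get $2\in J$ and
$\tau^2+\tau'^{\,2}=3\in J$. Hence $1\in J$.
\end{proof}

The next lemma is \cite[Corollary~1]{BHM}. We use the standard
reflection argument over $K$, which avoids a descent from real
quaternions. The second paragraph is a shortened form of the argument in
\cite[Proposition~2]{BHM}.

\begin{lemma}\label{shape}
Every SSL of $L$ is $c\,pL\tw p$ for some primitive $p\in\II$ and
$c\in\QQ_{>0}$.
\end{lemma}

\begin{proof}
Let $M=S(L)\subset L$ with $S$ a similarity. As $L$ spans $H$ over $K$,
the map $x\mapsto S(1)^{-1}S(x)$ is a $K$-linear isometry of $H$. By the
Cartan--Dieudonn\'e theorem it is a product of reflections
\[
  x\longmapsto x-\frac{2\langle x,u\rangle}{|u|^2}\,u
  =-\frac{u\bar xu}{|u|^2},\qquad u\in H^\times .
\]
So $S$ is $x\mapsto pxb$ or $x\mapsto p\bar xb$ with $p,b\in H^\times$.
Since $\bar L=L$, we have $M=pLb$ in both cases. Moving a scalar from
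$p$ to $b$, we may assume that $p$ is primitive.

Write $b=c\tw p$ with $c\in H^\times$. For $x\in L$, the element
$pxc\tw p\in L$ equals its twist $p\,\tw c\,x\tw p$, so $xc=\tw c\,x$.
Taking $x=1$ gives $c=\tw c$. Thus $c$ commutes with $L$, so it lies in
the centre $K$ of $H$, and then $c=\tw c$ means $c\in\QQ$. As $-L=L$, we
may take $c>0$.
\end{proof}

\begin{proof}[Proof of part \textup{(a)}]
Let $p$ be primitive and $c\in\QQ_{>0}$. Lemma~\ref{key} with $q=\tw p$
gives
\begin{equation}\label{gen}
   (c\,pL\tw p\,)\,\II=c\,p\II .
\end{equation}
The elements of $c\,pL\tw p$ are fixed by the twist, so
\begin{equation}\label{crit}
  c\,pL\tw p\subset L
  \iff c\,pL\tw p\subset\II
  \iff c\,p\II\subset\II
  \iff c\in\ZZ .
\end{equation}
By \eqref{crit} and Lemma~\ref{shape}, the primitive SSLs are exactly
the lattices $pL\tw p$ with $p$ primitive. By \eqref{gen}, the map
$M\mapsto M\II$ sends $pL\tw p$ to $p\II$. So its image is the set of
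primitive right ideals, and it preserves the index by \eqref{index}.
Finally, if $r\II=p\II$, then $r=pu$ with $u\in\II$, and
$rL\tw r=p(uL\tw u)\tw p\subset pL\tw p$. By symmetry equality holds, so
the map is injective.
\end{proof}

\section{The count}

The following facts do not involve $A_4$. They are classical
\cite{Vigneras,BM}, and are proved in the appendix.

\begin{prop}
\textup{(i)} $\zeta_\II(s)=\zeta_K(2s)\,\zeta_K(2s-1)$ for
$\operatorname{Re}s>1$.
\textup{(ii)} Every right ideal of\/ $\II$ is principal.
\textup{(iii)} For each non-zero $\alpha\in\OO$ there is a primitive
right ideal of index $\N(\alpha)^2$.
\end{prop}

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)}]
By Lemma~\ref{shape} and \eqref{crit}, every SSL is $nM$ for a positive
integer $n$ and a primitive SSL $M=pL\tw p$. This expression is unique:
if $nM=n_1M_1$, then \eqref{crit} shows that $n/n_1$ and $n_1/n$ are
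integers. The index of $nM$ is $n^4[L:M]=\N(n\nr p)^2$. Together with
(a) and (iii), this proves (b).

By (ii), every non-zero right ideal $J$ is $\alpha p\II$ with
$\alpha\in\OO$ and $p$ primitive. Here $\alpha\OO$ is the ideal
generated by the coordinates of the elements of $J$, so $J$ determines
$\alpha\OO$ and $p\II$. By \eqref{index},
$[\II:J]=\N(\alpha)^4[\II:p\II]$. By (a), these two unique
decompositions give
\[
  \sum_{m\ge1}\frac{f(m)}{m^{2s}}
     =\zeta(4s)\sum_{m\ge1}\frac{f^{\pr}(m)}{m^{2s}},
  \qquad
  \zeta_\II(s)=\zeta_K(4s)\sum_{m\ge1}\frac{f^{\pr}(m)}{m^{2s}} .
\]
Now (c) follows from (i).
\end{proof}

\appendix
\section{Proof of the classical facts}

The methods here are standard; compare \cite{Voight}. We first reduce to
matrices.

\begin{lemma}\label{split}
For every integer $n\ge1$, the $\OO$-algebras $\II/n\II$ and
$\Mat_2(\OO/n\OO)$ are isomorphic.
\end{lemma}

\begin{proof}
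By the Chinese remainder theorem, we may replace $n$ by a power
$\varpi^\nu$ of a prime $\varpi$ of $\OO$. Put $R=\OO/\varpi^\nu\OO$ and
$\cA=\II/\varpi^\nu\II$. A quadratic form in four variables over a
finite field has a non-trivial zero, so there is a primitive $q$ with
$\varpi\mid\nr q$. By \eqref{one}, take $z\in q\II$ of trace $1$. Then
$z-z^2=\nr z\in\varpi\OO$. In the finite ring $\cA$, some positive power
$e$ of $z$ is idempotent, and $e\equiv z\pmod\varpi$.

Both $z$ and $1-z$ have trace $1$, so they are primitive.
Lemma~\ref{key} gives $\cA e\cA+\varpi\cA=\cA$. As $\varpi$ is nilpotent
in $\cA$, we get $\cA e\cA=\cA$, and likewise $\cA(1-e)\cA=\cA$. So
$\cA$ acts faithfully, by left multiplication, on each summand of
$\cA=\cA e\oplus\cA(1-e)$. The summands are projective, hence free, over
the local ring $R$, and one of them has rank $d\le2$. Thus $\cA$ embeds
in $\Mat_d(R)$. Since $|\cA|=|R|^4$, we have $d=2$ and the embedding is
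onto.
\end{proof}

\begin{proof}[Proof of the Proposition]
(i) The right ideals of a $2\times2$ matrix ring over a commutative ring
$R$ correspond to the submodules of $R^2$: one takes all matrices with
both columns in the submodule. By Lemma~\ref{split}, the right ideals
$J\supset n\II$ therefore correspond bijectively to the $\OO$-modules
$U$ with $n\OO^2\subset U\subset\OO^2$, and
\begin{equation}\label{morita}
   \II/J\cong(\OO^2/U)^2\qquad\text{as $\OO$-modules.}
\end{equation}
A non-zero right ideal has finite index by \eqref{index}, and it
contains $n\II$ when $n$ is that index. So its index is a square. Taking
$n=m^2$, we see that $\II$ has as many right ideals of index $m^2$ as
$\OO^2$ has submodules of index $m$.

A submodule $U\subset\OO^2$ of finite index has a basis
$(\alpha,0),(\beta,\delta)$. The non-zero ideals $\alpha\OO$,
$\delta\OO$ and the class of $\beta$ modulo $\alpha$ are determined by
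$U$ and can be chosen freely. The index is $|\N(\alpha\delta)|$. Hence
\[
  \zeta_\II(s)=\sum_{\alpha\OO,\ \delta\OO}
     \frac{|\N(\alpha)|}{|\N(\alpha\delta)|^{2s}}
  =\zeta_K(2s-1)\,\zeta_K(2s).
\]

(ii) Let $J$ be a non-zero right ideal, of index $t$. Its image in
$\RR^8$ has covolume $25t/16$. Define $\rho>0$ by $\rho^8=100t$. The
ball of radius $\rho$ has volume
$\pi^4\rho^8/24>400t=2^8\cdot25t/16$. By Minkowski's convex body theorem
there is a non-zero $p\in J$ with $|p|^2+|\tw p\,|^2\le\rho^2$. By
\eqref{index},
\[
  [J:p\II]=\frac{(|p|\,|\tw p\,|)^4}{t}
  \le\frac{(\rho^2/2)^4}{t}=\frac{100}{16}<7 .
\]
By the proof of (i), $[J:p\II]$ is the square of a quotient of two norms
from $\OO$, so it is $1$ or $4$. But $k^2+k\ell-\ell^2$ is odd unless
$k$ and $\ell$ are both even. So every non-zero norm has even $2$-adic
valuation, and the quotient cannot be $\pm2$. Hence $J=p\II$.

(iii) Take $n=|\N(\alpha)|$ and $U=\alpha\OO\oplus\OO$ in
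\eqref{morita}. Then $\II/J\cong(\OO/\alpha\OO)^2$ has order
$\N(\alpha)^2$. This module has two generators, so it cannot map onto
$\II/\varpi\II\cong(\OO/\varpi\OO)^4$ for any prime $\varpi$. Thus $J$
lies in no $\varpi\II$, and a generator of $J$ is primitive.
\end{proof}

\end{document}
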